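\documentclass{scrartcl}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\title{Fractional Exponents in Hypergraph Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}[theorem]

\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\ex}{ex}
\newcommand{\A}{\mathbf{A}}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an $r$-graph. The saturation number $\sat(F,n)$ is the least number of edges in a maximal $F$-free $r$-graph on $n$ vertices. We prove that for every $r\ge3$ and every rational $\alpha$ with $1<\alpha\le 1+\frac1{2r+3}$ there is a single $r$-graph $F$ with $\sat(F,n)=\Theta(n^\alpha)$. We also find an $r$-graph whose saturation number is not $\Theta(n^\alpha)$ for any real $\alpha$, and a $3$-graph on nine vertices whose saturation number is $\Theta(n^{4/3})$. The first two results follow from a general reduction of Tur\'an problems to saturation problems.
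\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $G$ consists of a vertex set $V(G)$ and a set $E(G)$ of $r$-element subsets of $V(G)$, called edges. We write $e(G)=|E(G)|$. Given an $r$-graph $F$, we say that $G$ is \emph{$F$-saturated} if it contains no copy of $F$ and is edge-maximal with this property. The saturation number is
\[\sat(F,n)=\min\{e(G): |V(G)|=n \text{ and $G$ is $F$-saturated}\}.\]

K\'aszonyi and Tuza \cite{KT86} showed that $\sat(F,n)=O(n)$ when $r=2$, and Pikhurko \cite{Pik99} showed that $\sat(F,n)=O(n^{r-1})$ in general. Tuza \cite{Tuz88}, for $r=2$, and Pikhurko \cite{Pik99} conjectured that $\sat(F,n)/n^{r-1}$ converges. The corresponding statement for a finite forbidden family was disproved by Pikhurko \cite{Pik04} for $r=2$ and by Behague \cite{Beh18} for every $r$. Behague's families can have saturation number $O(n)$ for some $n$ and $\Omega(n^{r-1})$ for the rest, and she asked how irregular the order of magnitude can be for a single $r$-graph. For $r=2$, Calbet and Freschi \cite{CF26} essentially determined the sequences that arise when infinite families are allowed.

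For $r\ge 3$ there is a more basic problem than convergence, which is to say what orders of magnitude occur at all. For weak saturation this is settled. Tuza \cite{Tuz92} proved that the order is always an integer power of $n$, which can be read off from the intersections of the edges of $F$, and Shapira and Tyomkyn \cite{ST23} proved that the leading coefficient exists. Tuza proposed that the order of $\sat(F,n)$ should also be an integer power determined by such local data (see \cite{Tuz92} and the survey \cite{CFFS21}). As far as we know, every order of magnitude found so far for a fixed $r$-graph is an integer power of $n$. The oscillations in \cite{Beh18} are also between integer powers.

Our main result is that the exponents of single $r$-graphs include all the rationals in an interval.

\begin{theorem}\label{thm:rational}
For every $r\ge3$ and every rational $\alpha$ with $1<\alpha\le1+\frac1{2r+3}$ there is an $r$-graph $F$ with $\sat(F,n)=\Theta(n^\alpha)$.
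\end{theorem}

The order of magnitude need not be a power of $n$ at all.

\begin{theorem}\label{thm:noexponent}
Let $r\ge3$ and $\alpha=1+\frac1{2r+3}$. There is an $r$-graph $F$ such that $\sat(F,n)=n^{\alpha+o(1)}$ and $\sat(F,n)/n^\alpha\to\infty$.
\end{theorem}

Both theorems come from a reduction, Theorem \ref{thm:reduction}, which builds from a Tur\'an-type problem a single $r$-graph whose saturation number encodes the answer. One consequence is that finding the order of $\sat(F,n)$ for every $3$-graph $F$ would solve the Zarankiewicz problem. To deduce Theorem \ref{thm:rational} we use the recent proof of the Erd\H{o}s--Simonovits rational exponents conjecture \cite{AB26,CJJ26} and the random algebraic method of Bukh and Conlon \cite{BC18}. The reduction itself is elementary.

Fractional exponents already occur for very small $3$-graphs.

\begin{theorem}\label{thm:small}
For every integer $q\ge3$ there is a $3$-graph $F$ on $2q+3$ vertices with $\sat(F,n)=\Theta(n^{1+1/q})$. In particular, there is a $3$-graph on nine vertices with $\sat(F,n)=\Theta(n^{4/3})$.
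\end{theorem}

The idea is as follows. Our $r$-graphs have one edge $E_0$, with distinguished vertices $x,y,z$, that meets every other edge in at most one vertex. In a sparse saturated $r$-graph almost every new edge has to play the part of $E_0$. If the images of $y$ and $z$ are fixed, then each of linearly many possible images of $x$ selects a set from a pool of neighbours of these two vertices. We design $F$ so that it appears as soon as the selected sets contain a prescribed pattern. The pool must therefore be large enough to carry linearly many sets without the pattern, and this is a Tur\'an problem.

Section \ref{sec:lemmas} contains two lemmas, one for lower bounds and one for upper bounds. We prove Theorem \ref{thm:small} in Section \ref{sec:small} and the reduction in Section \ref{sec:reduction}. Theorems \ref{thm:rational} and \ref{thm:noexponent} are deduced in Section \ref{sec:exponents}, and Section \ref{sec:problems} lists some open problems.

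\section{Two General Lemmas}\label{sec:lemmas}

Implied constants may depend on $F$. Two vertices are \emph{adjacent} if they lie in a common edge, and a \emph{clique} is a complete $r$-graph on $r+1$ vertices. An \emph{embedding} is an injection of vertex sets that takes edges to edges.

An $r$-graph is \emph{tightly connected} if it has at least two edges, has no isolated vertices, and any two edges are joined by a sequence of edges in which consecutive terms share $r-1$ vertices. For $r\ge3$, call $F$ \emph{marked} if it has an edge $E_0$ with three distinguished vertices $x,y,z$ such that
\begin{itemize}
\item the other $r-3$ vertices of $E_0$ lie in no other edge, and
\item deleting $E_0$ and those $r-3$ vertices leaves a tightly connected $r$-graph $F^-$.
\end{itemize}

\begin{lemma}\label{lem:lower}
Let $F$ be marked, with $\sat(F,n)=o(n^2)$. Let $n$ be large and let $G$ be $F$-saturated with $n$ vertices and $\sat(F,n)$ edges. Then there are vertices $y_0,z_0$ of degree at most $\Delta=O(e(G)/n)$, a set $U$ of $\Omega(n)$ vertices, and embeddings $\phi_u:F^-\to G$ for $u\in U$, such that
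\begin{enumerate}[i)]
\item $\phi_u$ maps $x,y,z$ to $u,y_0,z_0$ respectively;
\item $\phi_u(v)\ne\phi_{u'}(v')$ for all $u,u'\in U$ and all distinct $v,v'\in V(F^-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta=10r^2e(G)/n$. At most $n/(10r)$ vertices have degree above $\Delta$, so at most a tenth of all $r$-sets contain such a vertex. At most $rn\,e(G)=o(n^r)$ sets of size $r$ share $r-1$ or more vertices with an edge of $G$.

Let $e$ be any of the remaining $\Omega(n^r)$ sets. Adding $e$ creates a copy of $F$. Each edge of $F^-$ shares $r-1$ vertices with another edge, so $e$ must play the part of $E_0$. Hence $\Omega(n^3)$ ordered triples of vertices of degree at most $\Delta$ are images of $(x,y,z)$ under embeddings of $F^-$. Averaging gives $y_0,z_0$ and $\Omega(n)$ embeddings that satisfy (i).

Now partition $V(G)$ at random into parts indexed by $V(F^-)$, and keep only those $u$ for which $\phi_u$ sends each vertex into its own part. For some partition a constant proportion is kept, and then (ii) holds.
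\end{proof}

For upper bounds it will be enough to deal with one family of triples at a time. Let $X$ and $Y$ be disjoint sets. A \emph{gadget} on $(X,Y)$ is an $r$-graph $S$ whose vertex set is a disjoint union $X\cup Y\cup\Phi\cup P$, with the properties below. We call the vertices of $\Phi$ \emph{fixed}, and we call $P$ the \emph{pool}.
\begin{enumerate}[(G1)]
\item Each edge has at most one vertex in $X\cup Y$ and at most one vertex in $P$.
\item For all $u\in X$ and all distinct $v,v'\in Y$, some embedding $F^-\to S$ maps $x,y,z$ to $u,v,v'$ and all other vertices into $\Phi\cup P$.
\item $S$ is $F$-free, and no embedding $F^-\to S$ maps $x,y,z$ all into $X$ or all into $Y$.
\end{enumerate}

\begin{lemma}\label{lem:upper}
Let $F$ be marked. Let $M:\mathbb N\to\mathbb N$ satisfy $M(N)^{r-1}=O(N)$ and, for some $\delta>0$,
\begin{equation}\label{eq:growth}
M(N')=O\big((N'/N)^\delta M(N)\big)\qquad\text{for all } N'\le N.
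\end{equation}
Suppose there is a constant $\gamma$ such that, whenever $|X|\le N$, there is a gadget on $(X,Y)$ with $|\Phi|=\gamma$ and $|P|\le M(N)$. Then $\sat(F,n)=O(nM(n))$.
\end{lemma}

\begin{proof}
Let $J$ be a large constant. We describe a procedure on a vertex set $V$ of size $N$, and apply it to $[n]$. If $N$ is below a suitable constant, we do nothing. Otherwise we set aside disjoint sets $\Sigma_j=\Phi_j\cup P_j$ for $j\in[J]$, with $|\Phi_j|=\gamma$ and $|P_j|=M(N)$. We split the rest of $V$ into sets $V_1,V_2$ of size at most $N/2$.

Call $V_1,V_2,\Sigma_1,\dots,\Sigma_J$ the \emph{regions}. Call $V_1$, $V_2$, the sets $P_j$ and the singletons in the sets $\Phi_j$ the \emph{atoms}. A triple $(u,v,v')$ of distinct vertices is \emph{good} if the region of $u$ contains neither $v$ nor $v'$, and $v,v'$ are either in different regions or in the same atom.

\begin{claim}\label{claim:choice}
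For each $j\in[J]$ there are disjoint unions of atoms $X_j,Y_j\subseteq V\setminus\Sigma_j$ such that
\begin{enumerate}[a)]
\item $X_j\cup Y_j$ contains at most one atom of each $\Sigma_i$;
\item if $X_j\cup Y_j$ meets $\Sigma_i$, then $X_i\cup Y_i$ does not meet $\Sigma_j$;
\item for every $r$-set $e\subseteq V$ and every good triple $(u,v,v')$ in $e$, there is a $j$ with $e\cap\Sigma_j=\emptyset$, $u\in X_j$ and $v,v'\in Y_j$.
\end{enumerate}
\end{claim}

For each $j$ we place a gadget on $(X_j,Y_j)$ with fixed set $\Phi_j$ and pool $P_j$, leaving any surplus pool vertices isolated. We then apply the procedure to $V_1$ and to $V_2$. Let $G_0$ be the union of all the gadgets placed.

\begin{claim}\label{claim:free}
$G_0$ is $F$-free.
\end{claim}

The lemma follows from these two claims. By (G1), the gadgets placed at $V$ have $O(NM(N))$ edges. By (c) and (G2), adding an $r$-set that contains a good triple creates a copy of $F$.

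Call an $r$-subset of $V$ \emph{exceptional} if it lies in neither $V_1$ nor $V_2$ and contains no good triple. Such a set either lies in one $\Sigma_j$, or meets exactly two regions and has at most one vertex in each atom. Since $r\ge3$, in the second case these regions are not $V_1$ and $V_2$. So the number of exceptional sets is $O(M(N)^r+NM(N))=O(NM(N))$.

The sets treated at depth $i$ of the recursion are disjoint and have size at most $n/2^i$. By \eqref{eq:growth}, they account for $O(2^{-\delta i}nM(n))$ edges and exceptional sets in total. The sets at which the recursion stops contain $O(n)$ sets of size $r$ in total. Now extend $G_0$ to a maximal $F$-free $r$-graph. Only exceptional sets and these $O(n)$ sets can be added, so the result has $O(nM(n))$ edges.

It remains to prove the claims.

\begin{proof}[Proof of Claim \ref{claim:choice}]
Take a random tournament on $[J]$. For each $j$, select $V_1$, $V_2$ and, for each arc $j\to i$, one random atom of $\Sigma_i$. Put each selected atom into $X_j$ or $Y_j$ by a fair coin. Then (a) and (b) hold.

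An instance of (c) depends only on the atoms of the vertices of $e$, so there are at most $(J(\gamma+1)+2)^r$ instances. In each instance at least $J-r$ indices $j$ have $e\cap\Sigma_j=\emptyset$. Each of them succeeds with probability at least $(4(\gamma+1))^{-3}$, independently of the others. A union bound gives (c) with positive probability once $J$ is large in terms of $r$ and $\gamma$.
\end{proof}

\begin{proof}[Proof of Claim \ref{claim:free}]
By (G1), an edge of a gadget has at most one vertex outside the set $\Sigma$ of that gadget. It follows that edges of different gadgets share at most one vertex. Indeed, if the gadgets were placed at different sets, then the set $\Sigma$ of one of them is disjoint from the other gadget. If they were placed at the same set, then this is also true, by (b).

Suppose that $G_0$ contains a copy of $F$. Since $F^-$ is tightly connected and $r-1\ge2$, it lies in a single gadget, say the gadget on $(X_j,Y_j)$ placed at $V$. By (G3), $E_0$ belongs to a different gadget, placed at $V'$, say. At least two of $x,y,z$ lie in the set $\Sigma'$ of this second gadget. So $\Sigma'$ meets $V$, and hence $V'\subseteq V$.

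If $V'=V$, then by (a) these two vertices lie in one atom of $\Sigma'$. That atom must be the pool, which contradicts (G1). Otherwise $V'$ lies in $V_1$ or $V_2$. Then $x,y,z$ lie in one atom, so they are all in $X_j$ or all in $Y_j$, which contradicts (G3).
\end{proof}
\end{proof}

We need some notation for the constructions. For disjoint sets $X_1,\dots,X_r$, let $X_1\times\dots\times X_r$ denote the family of $r$-sets with one vertex in each $X_i$. Let $K(X_0,\dots,X_r)$ be the family of $r$-subsets of $X_0\cup\dots\cup X_r$ with at most one vertex in each $X_i$. We omit the braces around singletons.

The vertices of each of our gadgets will be divided into $r+1$ \emph{levels}, with no two adjacent vertices on the same level. This has the following consequence.
\begin{quote}
$(*)$ Suppose that $r+1$ disjoint non-empty vertex sets of an $r$-graph have the property that any two vertices from different sets are adjacent. Then any embedding into the gadget maps each set into a single level, and different sets into different levels.
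\end{quote}

\section{A Forbidden Graph on Nine Vertices}\label{sec:small}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $|B|=q-1$ and $|C|=q$. Let $F$ have vertex set $\{x,y,z,a\}\cup B\cup C$ and edge set
\[K(x,a,B,C)\ \cup\ (y\times B\times C)\ \cup\ (z\times a\times C)\ \cup\ \{\{x,y,z\}\}.\]
This $3$-graph is marked, with $E_0=\{x,y,z\}$.

We start with the upper bound. Given $X$ and $Y$ with $|X|\le N$, take a pool $P$ of size $O(N^{1/q})$ and give the vertices $u\in X$ distinct $q$-sets $C(u)\subseteq P$. Let $\Phi=\{a\}\cup B$. Let $S$ consist of $K(u,a,B,C(u))$ for $u\in X$, together with $v\times B\times P$ and $v\times a\times P$ for $v\in Y$. Properties (G1) and (G2) are clear. The levels are $X\cup Y$, $\{a\}$, $B$ and $P$. Every edge through a vertex of $Y$ meets $P$, so no vertex of $Y$ lies in a clique.

Suppose that $\phi$ embeds $F$ in $S$. Apply $(*)$ to $\{x\}$, $\{a,y\}$, $B\cup\{z\}$ and $C$. The last two sets have size $q$, so one is mapped into $X\cup Y$ and the other into $P$. The first of these contains at least two vertices that lie in cliques, and their images $u,u'$ belong to $X$. Both are adjacent to the same $q$ pool vertices. Thus $C(u)=C(u')$, a contradiction.

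Next suppose that $\phi$ embeds $F^-$ in $S$. Since $x$ lies in a clique, $\phi(x)\notin Y$. If $\phi(x),\phi(y)\in X$, then $(*)$ applied to $\{x\},\{a\},B,C$ shows that $\phi(C)\subseteq P$. Hence $C(\phi(x))=\phi(C)=C(\phi(y))$, again a contradiction. So (G3) holds, and Lemma \ref{lem:upper} gives $\sat(F,n)=O(n^{1+1/q})$.

For the lower bound, apply Lemma \ref{lem:lower}. Fix distinct $b,b'\in B$. The set $\{a,b,b'\}\cup C$ can be covered by $q$ edges of $F^-$, one through $z$ and $q-1$ through $y$. Hence the maps $\phi_u$ have only $O(\Delta^q)$ different restrictions to this set.

Suppose that $q$ vertices of $U$ give the same restriction $\phi$. Map $x$ to $\phi(a)$, map $\{a,y\}$ onto $\phi(\{b,b'\})$, map $B\cup\{z\}$ onto $\phi(C)$, and map $C$ onto these $q$ vertices. This embeds $F$ in $G$, which is impossible. Therefore $|U|=O(\Delta^q)$, and so $e(G)=\Omega(n\Delta)=\Omega(n^{1+1/q})$.
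\end{proof}

\section{A Reduction from Tur\'an Problems}\label{sec:reduction}

In the last proof the sets $C(u)$ only had to be distinct. We now make them avoid a prescribed configuration.

A \emph{pattern} is a finite hypergraph $H$ whose vertices are coloured with colours from $[k]$, not necessarily properly. We require that $H$ has no isolated vertices and that some two of its edges intersect. Fix $t\ge|V(H)|$. A \emph{word} is a subset of $[k]\times[m]$ with exactly $t$ elements in each row $\{i\}\times[m]$. A family of words \emph{contains $H$} if there are
\begin{itemize}
\item a permutation $\sigma$ of $[k]$,
\item an injection $\psi:V(H)\to[k]\times[m]$ that sends the vertices of colour $i$ into row $\sigma(i)$, and
\item distinct members of the family, one for each edge $e$ of $H$, such that the member for $e$ contains $\psi(e)$.
\end{itemize}
Let $h(m)$ be the largest size of a family that does not contain $H$. When $k=1$, this is the Tur\'an number of Berge-$H$ in $t$-graphs \cite{GP17}.

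The function $h$ is non-decreasing. Taking disjoint words shows that $h(m)\ge\lfloor m/t\rfloor$. Restricting each row to a random subset shows that $h(m)/\binom mt^k$ is non-increasing for $m\ge t$.

\begin{theorem}\label{thm:reduction}
Let $r\ge3$, let $H$ be a pattern with $k$ colours, and let $w\ge2r+k$ be an integer. For every sufficiently large $t$ there is an $r$-graph $F$ such that
\[\sat(F,n)=\Theta(nM(n)),\qquad\text{where}\quad M(n)=\min\{m: m^wh(m)\ge n\}.\]
\end{theorem}

\begin{proof}
Form $H^+$ from $H$ by adding $r+k$ disjoint edges, each made of $k$ new vertices, one of each colour. For an edge $e$ of $H^+$, let $e_i$ be its set of vertices of colour $i$. Let $t\ge|V(H^+)|+|E(H^+)|+w$.

\medskip\noindent\emph{The forbidden graph.} Take disjoint sets
\begin{itemize}
\item $A_1,\dots,A_{r-2}$, with $|A_j|=j+1$;
\item $Z_0,\dots,Z_k$, with $|Z_0|=r$ and $|Z_i|=1$ for $i\ge1$;
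\item $Q_0,\dots,Q_k$, with $|Q_0|=w+1$ and $|Q_i|=t$ for $i\ge1$.
\end{itemize}
Write $B=A_{r-2}$, $Z=\bigcup_i Z_i$ and $Q=\bigcup_i Q_i$. Write $\A$ for the list $A_1,\dots,A_{r-3}$, which is empty when $r=3$. Enlarge $Z$ by new vertices to a set $W$ of size $w$. The vertices of $F$ are arranged on levels as follows, where each edge of $H^+$ also serves as a vertex of $F$.
\begin{center}
\begin{tabular}{l|l}
level & vertices\\\hline
$0$ & $\{x,x'\}$\\
$j$, for $1\le j\le r-3$ & $A_j\cup\{p_j\}$\\
$r-2$ & $B\cup\{y\}\cup\{b_1,\dots,b_k\}$\\
$r-1$ & $W\cup\{z\}\cup V(H^+)$\\
$r$ & $Q\cup E(H^+)$
\end{tabular}
\end{center}
The edges of $F$ are
\begin{enumerate}[a)]
\item $K(x,\A,B,Z_i,Q_i)$ for $0\le i\le k$;
\item $y\times\A\times Z\times Q$ and $z\times\A\times B\times Q$;
\item $K(x',\A,B,W,E(H^+))$;
\item $K(x',\A,b_i,e_i,\{e\})$ for all $e\in E(H^+)$ and $i\in[k]$ with $e_i\neq\emptyset$;
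\item $E_0=\{x,p_1,\dots,p_{r-3},y,z\}$.
\end{enumerate}
Each family in (a)--(d) is tightly connected. The families in (a) and (c) all have an edge containing a given member of $\A\times B\times Z_0$ or of $x\times\A\times B$, and the family for $i=0$ has both. Each family in (b) has an edge sharing $r-1$ vertices with an edge in (a), and each family in (d) has an edge sharing $r-1$ vertices with an edge in (c). So $F$ is marked.

\medskip\noindent\emph{The upper bound.} Let $|X|\le N$ and $m=M(N)$. We build a gadget $S$ on $(X,Y)$. Its fixed vertices are copies of the vertices of $F^-$ outside $\{x,y,z\}\cup Q$, and they keep their names and levels. The set $X\cup Y$ is put on level $0$ and the pool on level $r$.

The pool is a disjoint union $P_0\cup\dots\cup P_k$, where $P_0$ is a copy of $[w+1]\times\mathbb Z_m$ and $P_i=\{i\}\times[m]$ for $i\ge1$. A \emph{key} is a set $\{(j,a_j):j\in[w+1]\}\subseteq P_0$ with $\sum_j a_j=0$. There are $m^w$ keys, and any $w$ elements of a key determine it.

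Fix a family of $h(m)$ words that does not contain $H$. Since $m^wh(m)\ge N$, we can give the vertices $u\in X$ distinct pairs, each consisting of a key and a word from this family. Let $Q(u)$ be the union of the key and the word of $u$, and let $Q_i(u)=Q(u)\cap P_i$. The edges of $S$ are those of (c) and (d), together with
\begin{gather*}
K(u,\A,B,Z_i,Q_i(u))\qquad\text{for $u\in X$ and $0\le i\le k$},\\
v\times\A\times Z\times P\quad\text{and}\quad v\times\A\times B\times P\qquad\text{for $v\in Y$}.
\end{gather*}

\begin{claim}\label{claim:gadget}
$S$ is a gadget.
\end{claim}

The pool has $(w+k+1)M(N)$ vertices, and $M(N)=O(N^{1/w})$. To apply Lemma \ref{lem:upper} we must still check \eqref{eq:growth}. Put $g(m)=m^wh(m)$ and $D=w+kt$. Since $h(m)/\binom mt^k$ is non-increasing, we have $g(m')=O((m'/m)^Dg(m))$ for $m'\ge m\ge t$. In particular $g(M(N'))=O(N')$, by the minimality of $M(N')$. So for $N'\le N$,
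\[N\le g(M(N))=O\big((M(N)/M(N'))^DN'\big),\]
which is \eqref{eq:growth} with $\delta=1/D$. Hence $\sat(F,n)=O(nM(n))$.

\medskip\noindent\emph{The lower bound.} Apply Lemma \ref{lem:lower}, and let $\Lambda=A_1\cup\dots\cup A_{r-2}\cup Z$. Choose $r+k$ members of $y\times\A\times Z$ and $r-1$ members of $z\times\A\times B$ that together cover $\Lambda$. Call these $(r-1)$-sets \emph{stems}. There are $s=2r+k-1<w$ of them.

For an $(r-1)$-set $\tau\subseteq V(G)$, let $L(\tau)$ be the set of vertices that extend $\tau$ to an edge. By (b), we have $\phi_u(Q)\subseteq L(\phi_u(\tau))$ for every stem $\tau$ and every $u\in U$.

Group the vertices $u\in U$ according to the restriction of $\phi_u$ to $\Lambda$. The \emph{width} of a group is the minimum of $|L(\phi_u(\tau))|$ over the stems $\tau$, where $u$ is any member. It lies between $t$ and $\Delta$. At most $2r\Delta/m$ sets $\tau$ of size $r-1$ contain $y_0$ or $z_0$ and have $|L(\tau)|\ge m$. So there are $O((\Delta/m)^s)$ groups of width at least $m$.

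\begin{claim}\label{claim:group}
A group of width $m$ has $O(m^wh(m))$ members.
\end{claim}

Summing over the widths in $[m,2m)$, where $m$ runs through the powers of two up to $\Delta$, we obtain
\[|U|=O\Big(\sum_m(\Delta/m)^s\,m^wh(2m)\Big)=O\big(\Delta^wh(2\Delta)\big),\]
because $w>s$. (Here we may take $\Delta$ to be an integer.) Since $|U|=\Omega(n)$ and $h$ is non-decreasing, $g(C\Delta)\ge n$ for some constant $C$. Thus $M(n)=O(\Delta)$, and so $e(G)=\Omega(nM(n))$.

We finish by proving the two claims.

\begin{proof}[Proof of Claim \ref{claim:gadget}]
Properties (G1) and (G2) are immediate from the construction, as are the following facts.
\begin{enumerate}[(S1)]
\item If a vertex on one of the levels $1,\dots,r-1$ is adjacent to a vertex of $X\cup Y\cup P$, then it lies in $A_1\cup\dots\cup A_{r-2}\cup Z$.
\item No vertex of $Y$ lies in a clique, since every edge through such a vertex meets $P$. Also $x'$ is not adjacent to $P$. So a clique that meets $P$ has its vertex of level $0$ in $X$.
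\item If an edge contains $u\in X$ and a vertex of level $r$, then that vertex lies in some $Q_i(u)$. If the edge also has a vertex of level $r-1$, then this lies in $Z_i$, for the same $i$.
\end{enumerate}

Suppose that $\phi$ embeds $F$ in $S$. Apply $(*)$ to the sets
\[\{x\},\quad A_1,\ \dots,\ A_{r-3},\quad B\cup\{y\},\quad Z\cup\{z\},\quad Q.\]
Every level has fewer than $|Q|$ fixed vertices. So $\phi(Q)$ lies on level $0$ or level $r$, and it contains a vertex that is not fixed. By (S1), each of the other sets is mapped either to the other one of the levels $0$ and $r$, or into one of $A_1,\dots,A_{r-2},Z$. Now $|Z\cup\{z\}|>|Z|>|A_j|$ and $|B\cup\{y\}|=r>|A_j|$ for all $j$. Therefore $\phi(Z\cup\{z\})$ lies on level $0$ or level $r$, and $\phi(B\cup\{y\})\subseteq Z$. The sets $\{x\},A_1,\dots,A_{r-3}$ go to the levels $1,\dots,r-2$ in some order.

\smallskip
\emph{Case 1: $\phi(Q)$ is on level $r$ and $\phi(Z)$ is on level $0$.} Let $Z_1=\{\zeta\}$. Since $t>|E(H^+)|$, some vertex of $Q_1$ is mapped into $P$. It lies in a clique with $\zeta$, so $u=\phi(\zeta)\in X$ by (S2). For all $q\in Q_1$ and $b\in B$, some edge of $F$ contains $\zeta$, $q$ and $b$. By (S3), each $\phi(q)$ lies in a set $Q_i(u)$ for which $\phi(B)\subseteq Z_i$. As $|B|\ge2$, this forces $i=0$. Hence $t\le w+1$, a contradiction.

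\smallskip
\emph{Case 2: $\phi(Q)$ is on level $0$ and $\phi(Z)$ is on level $r$.} The vertices of $Q$ lie in cliques, so all but at most one of them are mapped into $X$. Apply (S3) to the edges in (a). Since $|B|\ge 2$, we find that $\phi(Z)\subseteq P_0$ and $\phi(B)\subseteq Z_0$. Applying (S3) to the edges through $y$ then gives $\phi(y)\in Z_0$. Thus $\phi(B\cup\{y\})=Z_0$.

Next apply $(*)$ to the classes in (c). Since $W\supseteq Z$, the set $\phi(W)$ is on level $r$. The sets $\{x'\}$ and $E(H^+)$ go to level $0$ and the level of $\phi(x)$, in some order. By (S2), the one on level $0$ goes into $X$. If $\phi(x')\in X$, then (S1) puts $\phi(E(H^+))$ inside some $A_j$, which is too small. So each $e\in E(H^+)$ is mapped to a vertex $u_e\in X$. By (S3) and $\phi(B)\subseteq Z_0$, we have $\phi(W)\subseteq Q_0(u_e)$ for all $e$. The vertices $u_e$ therefore have the same key, and so their words are distinct.

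Finally, apply $(*)$ to the classes in (d). For each $i$, either $\phi(b_i)$ is on level $r-1$ and all the vertices of $H^+$ of colour $i$ go to level $r$, or the reverse holds. Whichever of these vertices go to level $r-1$ lie in $Z$ by (S1), and hence in $Z\setminus Z_0$. This set has only $k$ elements, while $H^+$ has more than $k$ vertices of colour $i$. So $\phi(b_i)\in Z_{\sigma(i)}$ for a permutation $\sigma$ of $[k]$. By (S3), $\phi(e_i)\subseteq Q_{\sigma(i)}(u_e)$ for all $e$ and $i$. The words of the vertices $u_e$ thus contain $H$, a contradiction.

\smallskip
So $S$ is $F$-free. Now suppose that $\phi$ embeds $F^-$ in $S$. Since $x$ lies in a clique, $\phi(x)\notin Y$. Suppose that $\phi(x),\phi(y)\in X$. Applying $(*)$ to $\{x\},A_1,\dots,A_{r-2},Z,Q$ shows that $\phi(Q)$ lies on a single level other than $0$. By its size, this must be level $r$. Both $x$ and $y$ are adjacent to all of $Q$, so $Q(\phi(x))=\phi(Q)=Q(\phi(y))$. This is impossible, and (G3) follows.
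\end{proof}

\begin{proof}[Proof of Claim \ref{claim:group}]
Suppose that the group has more than $Cm^wh(m)$ members, where $C$ is a large constant. All the sets $\phi_u(Q)$ lie in one set of size $m$. Fix $q^*\in Q_0$. By the pigeonhole principle there is a set $U'$ of more than $Ch(m)$ members whose maps $\phi_u$ agree on $\Lambda\cup(Q_0\setminus\{q^*\})$. Write $\phi$ for the common restriction. Since $h(m)\ge m/(2t)$, there is a set $U^*\subseteq U'$ of size $|Q|$ whose maps also agree on $q^*$, with common value $v^*$.

Each $u\in U'\setminus U^*$ determines a word, whose rows are $\phi_u(Q_1),\dots,\phi_u(Q_k)$. Either some word occurs at least $|E(H)|$ times, or more than $h(m)$ different words occur. In both cases we obtain distinct vertices $u_e\in U'\setminus U^*$ for $e\in E(H)$, a permutation $\sigma$ of $[k]$ and an injection $\psi:V(H)\to V(G)$, such that
\[\psi(e_i)\subseteq\phi_{u_e}(Q_{\sigma(i)})\qquad\text{for all $e$ and $i$}.\]
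In the first case this uses $t\ge|V(H)|$. Since $t\ge|V(H^+)|$, we can extend these data greedily to $H^+$, using a new vertex of $U'\setminus U^*$ for each added edge.

We now embed $F$ in $G$ by moving each level up one step. Map
\begin{itemize}
\item level $j$ onto $\phi(A_{j+1})$, for $0\le j\le r-3$;
\item $B\cup\{y\}$ onto $\phi(Z_0)$, and $b_i$ to the vertex of $\phi(Z_{\sigma(i)})$;
\item $W$ onto $\phi(Q_0\setminus\{q^*\})$, $z$ to $v^*$, and $V(H^+)$ by $\psi$;
\item $Q$ onto $U^*$, and each $e\in E(H^+)$ to $u_e$.
\end{itemize}
This map is injective by Lemma \ref{lem:lower}(ii). An edge in (a), (b) or (e) goes to an edge of $\phi_u(K(x,\A,B,Z_0,Q_0))$ for some $u\in U^*$. An edge in (c) goes to an edge of the same form for some $u=u_e$. An edge in (d) goes to an edge of $\phi_{u_e}(K(x,\A,B,Z_{\sigma(i)},Q_{\sigma(i)}))$. So $G$ contains $F$, a contradiction.
\end{proof}
\end{proof}

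\section{Obtaining the Exponents}\label{sec:exponents}

It remains to choose the patterns.

\begin{proof}[Proof of Theorem \ref{thm:noexponent}]
Let $H$ be a triangle, with $k=1$, and let $w=2r+1$. Then $h(m)$ is the largest number of edges in a $t$-graph on $m$ vertices with no Berge triangle. For $t\ge5$, Gr\'osz, Methuku and Tompkins \cite{GMT20} proved that $h(m)=o(m^2)$. A construction of Erd\H{o}s, Frankl and R\"odl \cite{EFR86} gives $h(m)\ge m^{2-o(1)}$. Hence $M(n)=n^{1/(2r+3)+o(1)}$ and $M(n)/n^{1/(2r+3)}\to\infty$. Now apply Theorem \ref{thm:reduction}.
\end{proof}

For Theorem \ref{thm:rational} we use bipartite graphs. Write $\ex(m,H)$ for the usual Tur\'an number. A homomorphism is \emph{edge-injective} if distinct edges have distinct images. Let $\ex^*(m,H)$ be the largest number of edges in a bipartite graph with $m$ vertices on each side that admits no edge-injective homomorphism from $H$. The next lemma uses arguments that are standard for Berge hypergraphs (compare \cite{GP17,GMT20}).

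\begin{lemma}\label{lem:sandwich}
Let $H$ be a connected bipartite graph with at least two edges, regarded as a pattern whose two colours are its sides. Then
\[\ex^*(\lfloor m/t\rfloor,H)\le h(m)\le e(H)\ex(2m,H).\]
\end{lemma}

\begin{proof}
For the first inequality, take an extremal graph for $\ex^*(\lfloor m/t\rfloor,H)$ and replace each vertex by $t$ copies, so that each edge becomes a word. If these words contained $H$, then identifying the copies would give an edge-injective homomorphism from $H$.

For the second, take a family of words that does not contain $H$. Call a pair of points from different rows \emph{light} if it lies in fewer than $e(H)$ words. If some word had no light pair, we could place $H$ inside it and choose distinct words for its edges greedily. So we may choose a light pair in each word. Each pair is chosen fewer than $e(H)$ times. The chosen pairs form an $H$-free graph, because distinct pairs were chosen by distinct words and $H$ is connected.
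\end{proof}

An edge-injective homomorphism from a complete bipartite graph to a bipartite graph is injective. So for $H=K_{a,b}$ with $ab\ge2$, the function $h(m)$ has the same order as $\ex(m,K_{a,b})$. By Theorem \ref{thm:reduction}, this order can be recovered from the order of the saturation number of one $3$-graph. This is the link with the Zarankiewicz problem mentioned in the introduction.

Let $T$ be a bipartite graph with a set $R\subsetneq V(T)$ of \emph{roots}. It is \emph{$(a,b)$-balanced} if every set $I$ of non-roots meets at least $b|I|/a$ edges. Its \emph{power} $T^{(\ell)}$ consists of $\ell$ copies of $T$ that agree on $R$ and are otherwise disjoint. The following is the upper bound in the proof of the rational exponents conjecture. That proof was found by GPT-6 Astra, as reported in \cite{AB26}, and is presented by Conlon, Janzer, Jiang, Kim, Lee, Liu, Longbrake and Yepremyan \cite{CJJ26}. For the rooted form, see also \cite[Theorem 2.1]{Yan26}.

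\begin{theorem}[\cite{AB26,CJJ26}]\label{thm:cited}
For all integers $b>a\ge1$ there is an $(a,b)$-balanced rooted bipartite graph $T$ such that $\ex(m,T^{(\ell)})=O_\ell(m^{2-a/b})$ for every $\ell\ge1$.
\end{theorem}

We need a matching lower bound for $\ex^*$, and the argument of Bukh and Conlon \cite{BC18} provides one. We use two lemmas from their paper.
\begin{itemize}
\item \cite[Lemma 2.3]{BC18} If $q>\binom j2$ and $d\ge j-1$, then a uniformly random polynomial over $\mathbb F_q$ of degree at most $d$ vanishes at $j$ given distinct points with probability $q^{-j}$.
\item \cite[Lemma 2.7]{BC18} Let $\mathcal W$ and $\mathcal D$ be varieties defined over $\mathbb F_q$ by a bounded number of polynomials, of bounded degree, in a bounded number of variables. If $q$ is large, then $|\mathcal W(\mathbb F_q)\setminus\mathcal D(\mathbb F_q)|$ is either at least $q/2$ or at most a constant that depends only on these bounds.
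\end{itemize}

\begin{lemma}\label{lem:algebraic}
Let $T$ be $(a,b)$-balanced, where $b>a\ge 1$. There is a constant $c$ such that for every large prime $q$ there is a bipartite graph with $q^b$ vertices on each side and at least $q^{2b-a}/2$ edges, in which each placement of the roots extends to at most $c$ edge-injective homomorphisms from $T$.
\end{lemma}

\begin{proof}
Let $s=b|R|+1$. Take independent random polynomials $f_1,\dots,f_a$ in $2b$ variables over $\mathbb F_q$, of degree at most $s\,e(T)$. Form a bipartite graph between two copies of $\mathbb F_q^b$ by joining $u$ to $v$ when every $f_i(u,v)$ is zero. Any $j\le s\,e(T)+1$ given pairs are all edges with probability $q^{-aj}$. In particular the edges are pairwise independent, so with probability $1-o(1)$ there are at least $q^{2b-a}/2$ of them.

Fix the images of the roots. Fix also a \emph{shape}, which specifies the side to which each vertex of $T$ is sent and which vertices have equal images. There are $O(q^{b|R|})$ ways to make these choices. Whether a homomorphism is edge-injective depends only on its shape, and we consider only the edge-injective shapes. Let $\mathcal C$ be the set of homomorphisms with the chosen root images and shape.

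To estimate $\mathbb E|\mathcal C|^s$, consider a sequence $\psi_1,\dots,\psi_s$ of maps with these root images and this shape. Suppose that $\psi_i$ uses $v_i$ vertices that are neither root images nor used by an earlier map. Their preimage is a set of at least $v_i$ non-roots, so it meets at least $bv_i/a$ edges. These edges have distinct images, none of which was used earlier. With $v=\sum_i v_i$, the probability that all the $\psi_i$ are homomorphisms is therefore at most $q^{-bv}$. There are $O(q^{bv})$ sequences with a given $v$, and so $\mathbb E|\mathcal C|^s=O(1)$.

The set $\mathcal C$ has the form $\mathcal W(\mathbb F_q)\setminus\mathcal D(\mathbb F_q)$, where $\mathcal W$ imposes the edges and the required equalities, and $\mathcal D$ is the union of the forbidden equalities. So $|\mathcal C|$ is either bounded or at least $q/2$. By Markov's inequality the latter has probability $O(q^{-s})$. As $s>b|R|$, with probability $1-o(1)$ it happens for none of the choices.
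\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Write $1/(\alpha-1)=w+\beta$, where $w\ge2r+2$ is an integer and $1\le\beta<2$. It is enough to find a pattern with $k=2$ and $h(m)=\Theta(m^\beta)$ for every large $t$. For then $M(n)=\Theta(n^{1/(w+\beta)})$, and Theorem \ref{thm:reduction} applies.

If $\beta=1$, take $H$ to be the path with two edges. Then $h(m)\ge\lfloor m/t\rfloor$, and $h(m)=O(m)$ by Lemma \ref{lem:sandwich}.

Otherwise write $\beta=2-a/b$ and take $T$ from Theorem \ref{thm:cited}. Keep only one component of $T-R$, together with the edges that meet it and the roots on those edges. This preserves both properties of $T$ and makes it connected. Take $c$ and the graphs from Lemma \ref{lem:algebraic}.

If $T$ has a root, let $H=T^{(c+1)}$. An edge-injective homomorphism from $H$ would restrict to $c+1$ distinct edge-injective homomorphisms from $T$ that agree on the roots, so these graphs admit none. If $T$ has no root, let $H=T$ and delete one edge from each of the at most $c$ edge-injective images of $T$.

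In either case $H$ is connected and has at least two edges. We have $\ex(m,H)=O(m^\beta)$ by Theorem \ref{thm:cited}, and $\ex^*(m,H)=\Omega(m^\beta)$ by Bertrand's postulate. Lemma \ref{lem:sandwich} gives $h(m)=\Theta(m^\beta)$.
\end{proof}

\section{Some Open Problems}\label{sec:problems}

All the exponents obtained here are at most $4/3$, and the interval in Theorem \ref{thm:rational} shrinks as $r$ grows. The reason is that the embedding in Claim \ref{claim:group} needs many vertices to be shared between the copies of $F^-$, and each of them can be varied to accommodate more copies. We do not know whether this limitation is real.

\begin{question}
Let $r\ge3$. Is every rational $\alpha\in[1,r-1]$ the exponent of $\sat(F,n)$ for some $r$-graph $F$?
\end{question}

Our construction always gives a saturation number of at least $n^{1+\delta}$ for some $\delta>0$, since a pool of size $m$ carries only polynomially many words. Growth that is barely superlinear would need a different idea.

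\begin{question}
Is there an $r$-graph $F$ such that $\sat(F,n)/n\to\infty$ but $\sat(F,n)=n^{1+o(1)}$?
\end{question}

\begin{thebibliography}{CFFS21}

\bibitem[AB26]{AB26}
T. Adamczewski and T. F. Bloom.
\newblock FrontierMath Erd\H{o}s.
\newblock arXiv:2609.25050, 2026.

\bibitem[Beh18]{Beh18}
N. C. Behague.
\newblock Hypergraph saturation irregularities.
\newblock {\em Electron. J. Combin.}, 25(2):P2.11, 2018.

\bibitem[BC18]{BC18}
B. Bukh and D. Conlon.
\newblock Rational exponents in extremal graph theory.
\newblock {\em J. Eur. Math. Soc.}, 20:1747--1757, 2018.

\bibitem[CF26]{CF26}
A. Calbet and A. Freschi.
\newblock The asymptotic behaviour of $sat(n,\mathcal F)$.
\newblock {\em Electron. J. Combin.}, 33(3):P3.1, 2026.

\bibitem[CJJ+26]{CJJ26}
D. Conlon, O. Janzer, T. Jiang, J. Kim, J. Lee, H. Liu, S. Longbrake and L. Yepremyan.
\newblock A proof of the rational exponents conjecture.
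\newblock arXiv:2610.18713, 2026.

\bibitem[CFFS21]{CFFS21}
B. L. Currie, J. R. Faudree, R. J. Faudree and J. R. Schmitt.
\newblock A survey of minimum saturated graphs.
\newblock {\em Electron. J. Combin.}, Dynamic Survey 19, second edition, 2021.

\bibitem[EFR86]{EFR86}
P. Erd\H{o}s, P. Frankl and V. R\"odl.
\newblock The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent.
\newblock {\em Graphs Combin.}, 2:113--121, 1986.

\bibitem[GP17]{GP17}
D. Gerbner and C. Palmer.
\newblock Extremal results for Berge hypergraphs.
\newblock {\em SIAM J. Discrete Math.}, 31:2314--2327, 2017.

\bibitem[GMT20]{GMT20}
D. Gr\'osz, A. Methuku and C. Tompkins.
\newblock Uniformity thresholds for the asymptotic size of extremal Berge-$F$-free hypergraphs.
\newblock {\em European J. Combin.}, 88, 2020. arXiv:1803.01953.

\bibitem[KT86]{KT86}
L. K\'aszonyi and Zs. Tuza.
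\newblock Saturated graphs with minimal number of edges.
\newblock {\em J. Graph Theory}, 10:203--210, 1986.

\bibitem[Pik99]{Pik99}
O. Pikhurko.
\newblock The minimum size of saturated hypergraphs.
\newblock {\em Combin. Probab. Comput.}, 8:483--492, 1999.

\bibitem[Pik04]{Pik04}
O. Pikhurko.
\newblock Results and open problems on minimum saturated hypergraphs.
\newblock {\em Ars Combin.}, 72:111--127, 2004.

\bibitem[ST23]{ST23}
A. Shapira and M. Tyomkyn.
\newblock Weakly saturated hypergraphs and a conjecture of Tuza.
\newblock {\em Proc. Amer. Math. Soc.}, 151, 2023. arXiv:2111.02373.

\bibitem[Tuz88]{Tuz88}
Zs. Tuza.
\newblock Extremal problems on saturated graphs and hypergraphs.
\newblock {\em Ars Combin.}, 25B:105--113, 1988.

\bibitem[Tuz92]{Tuz92}
Zs. Tuza.
\newblock Asymptotic growth of sparse saturated structures is locally determined.
\newblock {\em Discrete Math.}, 108:397--402, 1992.

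\bibitem[Yan26]{Yan26}
Y. Yang.
\newblock Single-graph rational exponents in mixed multicolour Ramsey theory.
\newblock arXiv:2610.26061, 2026.

\end{thebibliography}

\end{document}
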